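\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}

\title{Lower bounds on the number of bent functions in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
Let $b_n$ be the number of bent Boolean functions in an even number $n$ of variables. The Maiorana--McFarland family shows that $\log_2 b_n\geq cn\cdot 2^{n/2}(1+o(1))$ with $c=\frac12$. Potapov, Taranenko and Tarannikov \cite{ptt} raised the constant to $\frac34$, and Haugland \cite{haugland} raised it to $1$. Written out to second order, Haugland's estimate is
\begin{equation}\label{old}
\log_2 b_n\geq \bigl(n-2-4\log_2 e-o(1)\bigr)2^{n/2},\qquad 2+4\log_2e=7.77\ldots
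\end{equation}
Upper bounds are far larger; Potapov \cite{potapov} obtained $\log_2b_n\leq\frac{11}{32}\cdot2^n(1+o(1))$.

We improve Haugland's theorem in two directions. In Section 4 we prove
\begin{equation}\label{new}
\log_2 b_n\geq \bigl(n-c_0-O(1/n)\bigr)2^{n/2},\qquad c_0=\log_2\frac{3e^4}{4}=5.35\ldots
\end{equation}
This multiplies his bound on $b_n$ by $(16/3-o(1))^{2^{n/2}}$. It does not improve the leading constant $c=1$, and we do not know whether that is possible.

In Section 5 we extend the bound to all primes $p$. If $b_{n,p}$ is the number of bent functions $\F_p^n\to\F_p$, then
\begin{equation}\label{pary}
\log_p b_{n,p}\geq (C-o(1))\,\frac n2\,p^{\lfloor n/2\rfloor},\qquad
C=\begin{cases}\dfrac{p}{p-1}&\text{for even } n,\\[3mm] \dfrac{2p-1}{p-1}&\text{for odd } n \text{ and odd } p.\end{cases}
\end{equation}
For $p=2$ this is again $c=1$. For odd $p$, the Maiorana--McFarland family gives $C=1$, and Potapov and \"Ozbudak \cite{ozbudak} improved on it for odd $n$. To our knowledge, the constants previously obtained for odd $p$ are $1$ for even $n$ and at most $2$ for odd $n$. Thus \eqref{pary} improves the leading term for every odd prime and both parities of $n$.

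Both proofs use Agievich's bent squares and rectangles \cite{agievich,agievich2}. From \cite{haugland} we take the idea of joining blocks that have equal signatures and counting the joins by Cauchy--Schwarz. There the square has four blocks. We use only two, which leaves the rows unrestricted, and we count the blocks through an auxiliary permutation. Section 5 rests on a different counting argument, which works in any characteristic.

\section{Preliminaries}
Let $p$ be a prime and $\zeta=e^{2\pi i/p}$. The spectrum of $f:\F_p^k\to\F_p$ is defined by
$$\widehat f(\xi)=p^{-k}\sum_{x}\zeta^{f(x)-\langle \xi,x\rangle},\qquad\text{so that}\qquad \zeta^{f(x)}=\sum_\xi\widehat f(\xi)\zeta^{\langle\xi,x\rangle}.$$
The function is \emph{bent} if $|\widehat f(\xi)|=p^{-k/2}$ for all $\xi$. It is \emph{plateaued} if $|\widehat f|$ is constant on its support $S$. By Parseval's identity that constant is $|S|^{-1/2}$.

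A \emph{plane} in $\F_2^m$ is a set of four distinct points with sum zero. We write $[k]=\{1,\dots,k\}$.

We use the Cauchy--Schwarz inequality in the form given in \cite{haugland}: if a set of size $a$ is mapped into a set of size $b$, then at least $a^2/b$ ordered pairs of its elements have equal images.

\section{Bent squares}
Given $f:\F_p^r\times\F_p^k\to\F_p$, let $B$ be the $p^r\times p^k$ matrix whose row $y$ is the spectrum of $x\mapsto f(y,x)$. It determines $f$, and
\begin{equation}\label{columns}
\widehat f(\eta,\xi)=p^{-r}\sum_{y}\zeta^{-\langle\eta,y\rangle}B(y,\xi).
\end{equation}
When $f$ is bent we call $B$ its \emph{bent rectangle}, or its \emph{bent square} if $r=k$.

Take $p=2$, $r=k=m$ and $N=2^m$. By \eqref{columns}, an $N\times N$ matrix is a bent square exactly when all its rows and columns are spectra of Boolean functions in $m$ variables.

A vector is of \emph{type 2} if it is supported on a plane, its nonzero entries are $\pm\frac12$, and an odd number of them are negative. Such a vector $v$ is a spectrum. Indeed, for each $x$ the four nonzero terms of $\sum_\xi v(\xi)(-1)^{\langle\xi,x\rangle}$ equal $\pm\frac12$ and have a negative product, so their sum is $\pm1$.

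\begin{lemma}\label{signs}
Let $Z\subseteq\F_2^m\times\F_2^m$ meet every row and every column in a plane. Then at least $4^N$ bent squares have support $Z$.
\end{lemma}

\begin{proof}
Place $\pm\frac12$ in the $4N$ cells of $Z$. Requiring an odd number of negative entries in each row and each column imposes $2N$ linear equations over $\F_2$ on the $4N$ signs. The set $Z$ is a regular bipartite graph, so it has a perfect matching. Making exactly the cells of this matching negative solves the system. Hence there are at least $2^{2N}$ solutions, and in each of them all rows and columns are of type 2.
\end{proof}

\section{A lower bound on $b_n$}
In this section $n=2m\geq12$, $N=2^m$ and $V=N/2$. A \emph{double cover} is a sequence $(P_1,\dots,P_V)$ of planes in $\F_2^m$ such that each point lies in exactly two of its terms. Double covers will form the upper and lower halves of our squares, so we first estimate their number $D$.

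Divide $[N]$ into the $V$ \emph{blocks} $\{2i-1,2i\}$. Call a pair $(x,u)$ of bijections $[N]\to\F_2^m$ \emph{linked} if, for every $i\in[V]$,
$$P_i=\{x(2i-1),\,x(2i),\,u(2i-1),\,u(2i)\}$$
is a plane. These planes then form a double cover, because each point occurs once as a value of $x$ and once as a value of $u$, for different indices $i$.

\begin{lemma}\label{linked}
There are at least $\Lambda=N!^2N^{-V-8}$ linked pairs.
\end{lemma}

\begin{proof}
Consider the $(N-4)!$ bijections $x:[N]\to\F_2^m$ that take four fixed values at $1,2,3,4$. The sequence $(x(2i-1)+x(2i))_{i\in[V]}$ has at most $N^V$ possible values. So at least $(N-4)!^2/N^V\geq\Lambda$ pairs $(x,w)$ of these bijections share this sequence.

Fix such a pair, and put $u=w+t$ with $t\in\F_2^m$. The sets $\{x(2i-1),x(2i)\}$ and $\{u(2i-1),u(2i)\}$ are cosets of the same subgroup of order two. They coincide for exactly two values of $t$, and otherwise their union is a plane. The value $t=0$ is excluded both by $i=1$ and by $i=2$, so at most $2V-1<N$ values are excluded in all. Hence $(x,u)$ is linked for some $t$. The pair $(x,w)$ can be recovered from $(x,u)$, since $t=x(1)+u(1)$.
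\end{proof}

To a linked pair we attach the permutation $\rho=x^{-1}\circ u$ of $[N]$. Let $\nu(\rho)$ denote its number of cycles.

\begin{lemma}\label{cycles}
At most $\Lambda/2$ linked pairs have $\nu(\rho)>12N/m$.
\end{lemma}

\begin{proof}
For a permutation $\rho$ of $[N]$, form the multigraph on the blocks in which each $k\in[N]$ contributes an edge from the block of $k$ to the block of $\rho(k)$. Let $\kappa(\rho)$ be its number of components. If $(x,x\circ\rho)$ is linked, then
$$x(2i-1)+x(2i)+x(\rho(2i-1))+x(\rho(2i))=0\qquad(i\in[V]).$$
The matrix of this system is the incidence matrix of the multigraph over $\F_2$, with loops giving zero columns. Its rank is $V-\kappa(\rho)$. Therefore $\rho$ arises from at most $N^{N-V+\kappa(\rho)}=N^{V+\kappa(\rho)}$ linked pairs.

We need two sums over all permutations. The first is classical:
\begin{equation}\label{sumone}
\sum_\rho N^{\nu(\rho)}=N(N+1)\cdots(2N-1)\leq4^NN!.
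\end{equation}
For the second, observe that $\rho$ preserves the union of the blocks in each component. So the number of $\rho$ with $\kappa(\rho)=j$ is at most
$$\frac1{j!}\sum_{\substack{k_1+\dots+k_j=V\\k_1,\dots,k_j\geq1}}V!\prod_{i=1}^j\frac{(2k_i)!}{k_i!}
\leq\frac{8^V\,V!\,(V-j+1)!}{j!}\leq\frac{8^V\,V!^2}{j!^2}.$$
Here we used that the sum has at most $2^V$ terms, that $(2k)!\leq4^kk!^2$, and that $a!\,b!\leq(a+b-1)!$ for $a,b\geq1$. Since $V!^2\leq N!$ and $\sum_jN^{2j}/j!^2\leq e^{2N}$, it follows that
\begin{equation}\label{sumtwo}
\sum_\rho N^{2\kappa(\rho)}\leq8^Ve^{2N}N!\leq25^NN!.
\end{equation}

If $\nu(\rho)>12N/m$, then $N^{\nu(\rho)/2}>64^N$. By \eqref{sumone}, \eqref{sumtwo} and Cauchy--Schwarz, the number of linked pairs in question is at most
$$N^V\,64^{-N}\sum_\rho N^{\kappa(\rho)+\nu(\rho)/2}\leq N^V(10/64)^NN!.$$
On the other hand, $N!\geq(N/e)^N$ gives $\Lambda\geq N^{V-8}e^{-N}N!$. The ratio of the two quantities is at most $N^8(10e/64)^N\leq N^82^{-N}$, which is below $\frac12$ for $N\geq64$.
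\end{proof}

The next proof adapts the usual way of counting Eulerian orientations through decompositions into closed trails; see \cite{schrijver}.

\begin{lemma}\label{covers}
The number of double covers satisfies
$$D\geq\frac{N!^2}{2\,N^{V+8}\,6^V\,2^{12N/m}}.$$
\end{lemma}

\begin{proof}
By Lemmas~\ref{linked} and~\ref{cycles}, at least $\Lambda/2$ linked pairs have $\nu(\rho)\leq12N/m$. We show that a given double cover comes from at most $6^V2^{12N/m}$ of them.

Put $E_k=\{x(k),u(k)\}$. Then $(E_{2i-1},E_{2i})$ is an ordered partition of $P_i$ into two pairs, so there are at most $6^V$ possibilities for $(E_1,\dots,E_N)$. Fix one, and regard the $E_k$ as the labelled edges of a $2$-regular multigraph on $\F_2^m$.

Directing $E_k$ from $x(k)$ to $u(k)$ gives every vertex one incoming and one outgoing edge, and this orientation determines $(x,u)$. The cycles of the multigraph are those of $u\circ x^{-1}$, which is conjugate to $\rho$. So there are at most $12N/m$ of them, and each has two cyclic orientations.
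\end{proof}

\begin{theorem}\label{main}
For every even $n\geq12$,
$$\log_2b_n\geq\Bigl(n-c_0-\frac{48}n\Bigr)2^{n/2}-8n-2,\qquad c_0=\log_2\frac{3e^4}4.$$
\end{theorem}

\begin{proof}
Index the terms of a double cover by $\F_2^{m-1}$ instead of $[V]$. Its \emph{signature} assigns to each $\xi\in\F_2^m$ the sum of the two indices whose planes contain $\xi$. There are at most $V^N$ signatures, so at least $D^2/V^N$ ordered pairs $(P,P')$ of double covers have equal signatures.

Given such a pair, let $Z$ have $P_y$ as its row $(0,y)$ and $P'_y$ as its row $(1,y)$. Every row of $Z$ is a plane. Column $\xi$ consists of four distinct points $(0,y_1)$, $(0,y_2)$, $(1,y_3)$, $(1,y_4)$. Equality of the signatures says that $y_1+y_2=y_3+y_4$, so this column is a plane as well.

Different pairs give different sets $Z$. Lemmas~\ref{signs} and~\ref{covers} now yield
$$b_n\geq\frac{4^ND^2}{V^N}\geq\Bigl(\frac43\Bigr)^N\frac{N!^4}{4\,N^{2N+16}\,2^{24N/m}}
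\geq\Bigl(\frac{4N^2}{3e^4}\Bigr)^N\frac1{4\,N^{16}\,2^{24N/m}}.$$
Taking logarithms and substituting $m=n/2$ completes the proof.
\end{proof}

\begin{remark}
In the squares just counted, every column has two entries in each half. Asymptotically three quarters of all planes are divided in this way. Treating the row and column conditions as independent suggests that the number of all squares with rows and columns of type 2 is $\bigl((16/9+o(1))N^2/e^4\bigr)^N$. That would replace $c_0$ by $4.94\ldots$ This is only a heuristic, and we have not been able to prove the remaining factor $(4/3)^N$.
\end{remark}

\section{A lower bound on $b_{n,p}$}
Let $p$ be any prime. We construct bent rectangles with exactly one nonzero entry in each column. This is the known method of concatenating plateaued functions with disjoint spectra \cite{agievich2,cmm,ptt}. The gain comes from using rows that depend on many independent linear forms, and from showing that almost all of this freedom survives the disjointness requirement.

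A \emph{$(d,h)$-pattern} consists of a plateaued function $g:\F_p^d\to\F_p$ and linear maps $\ell:\F_p^d\to\F_p$ and $\varphi:\F_p^d\to\F_p^h$ such that the support $S$ of $\widehat g$ has the following properties:
\begin{itemize}
\item $S$ spans $\F_p^d$;
\item $\ell(s)=1$ for all $s\in S$;
\item $\varphi$ maps $S$ bijectively onto $\F_p^h$.
\end{itemize}
Our patterns are decision trees with a new variable at every node. For $p=2$, plateaued functions with these parameters go back to Tarannikov \cite{tarannikov}. The underlying partition of the space is the fractal partition of \cite{tarannikov2}.

\begin{lemma}\label{pattern}
Let $t\geq0$ and $\delta\in\{0,1\}$, with $p$ odd if $\delta=1$. There is a $(d,h)$-pattern with
$$h=2t+\delta,\qquad d=(1+\delta)p^t+\frac{p^t-1}{p-1}.$$
\end{lemma}

\begin{proof}
Let $t=0$. For $\delta=0$ take $g(z)=z$, for which $S=\{1\}$, with $\ell$ the identity and $\varphi=0$. For $\delta=1$ take $g(z,w)=z+w^2$. Quadratic Gauss sums have absolute value $\sqrt p$, so $g$ is plateaued with $S=\{1\}\times\F_p$. The two coordinates serve as $\ell$ and $\varphi$.

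It remains to turn a $(d,h)$-pattern into a $(pd+1,h+2)$-pattern. For $a\in\F_p$ and $z_0,\dots,z_{p-1}\in\F_p^d$, put $g'(a,z_0,\dots,z_{p-1})=g(z_a)$. The indicator of $a=i$ is $p^{-1}\sum_j\zeta^{j(a-i)}$, so
$$\zeta^{g'}=\sum_{i,j\in\F_p}\ \sum_{s\in S}p^{-1}\zeta^{-ij}\,\widehat g(s)\,\zeta^{ja+\langle s,z_i\rangle}.$$
Since $0\notin S$, the frequencies belonging to different triples $(i,j,s)$ are distinct. Thus $g'$ is plateaued. Its frequencies span $\F_p^{pd+1}$: those with $j=0$ span the last $pd$ coordinates, and any one with $j=1$ supplies the first. Define
\begin{align*}
\ell'(j,s_0,\dots,s_{p-1})&=\sum_i\ell(s_i),\\
\varphi'(j,s_0,\dots,s_{p-1})&=\Bigl(j,\ \sum_ii\,\ell(s_i),\ \sum_i\varphi(s_i)\Bigr).
\end{align*}
At the frequency belonging to $(i,j,s)$ these maps take the values $1$ and $(j,i,\varphi(s))$, as required.
\end{proof}

In the next two lemmas, $H$ is a fixed affine space of dimension $d-1$ over $\F_p$. We put $G=\F_p^r$ and $M=p^r$, and let $r$ tend to infinity.

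We use the following theorem of Furstenberg and Katznelson \cite{fk}. For every $p$, $d$ and $\varepsilon>0$ there is $k_0$ such that every subset of $\F_p^{k_0}$ of density at least $\varepsilon$ contains an affine subspace of dimension $d-1$. The standard averaging argument turns it into a count.

\begin{lemma}\label{dense}
For every $\varepsilon>0$ there is $\gamma>0$ such that, for all large $r$ and all $A\subseteq G$ with $|A|\geq\varepsilon M$, at least $\gamma M^d$ injective affine maps $H\to G$ have their image in $A$.
\end{lemma}

\begin{proof}
Take $k_0$ for the density $\varepsilon/2$. Choose injective affine maps $\theta:H\to\F_p^{k_0}$ and $\psi:\F_p^{k_0}\to G$ uniformly and independently. The expected density of $\psi^{-1}(A)$ is at least $\varepsilon$, so this density is at least $\varepsilon/2$ with probability at least $\varepsilon/2$. In that event at least one of the at most $p^{k_0d}$ choices of $\theta$ has its image in $\psi^{-1}(A)$.

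The composition $\psi\circ\theta$ is uniformly distributed on the injective affine maps $H\to G$, and for large $r$ there are at least $M^d/2$ of these. Hence $\gamma=\varepsilon p^{-k_0d}/4$ works.
\end{proof}

Given $S\subseteq H$, call a sequence $(L_1,\dots,L_M)$ of affine maps $H\to G$ \emph{exact} if $i\mapsto L_i(s)$ is a bijection onto $G$ for every $s\in S$. There are $M^{dM}$ sequences altogether. The next lemma shows that exactness costs nothing to leading order.

\begin{lemma}\label{exact}
The number of exact sequences is at least $M^{(d-o(1))M}$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1$. Let $U$ be the group of translations of $H$, let $Q=|U|=p^{d-1}$, and let $k=\lfloor(1-\varepsilon)M/Q\rfloor$. Let $\Omega$ be the set of sequences $\mathbf L=(L_1,\dots,L_k)$ of injective affine maps $H\to G$ with pairwise disjoint images. When the maps are chosen one at a time, at least $\varepsilon M$ points are always uncovered. So Lemma~\ref{dense} gives $|\Omega|\geq(\gamma M^d)^k$.

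The \emph{profile} of $\mathbf L$ is the family of $k$-element sets $\{L_1(s),\dots,L_k(s)\}$, indexed by $s\in S$. There are at most $R=2^{|S|M}$ profiles. Call a profile \emph{popular} if at least $|\Omega|/(2QR)$ members of $\Omega$ have it. Then at most $|\Omega|/(2Q)$ members have an unpopular profile.

For $u\in U$, let $\mathbf L^u$ be the sequence of maps $s\mapsto L_i(s+u)$. The operation $\mathbf L\mapsto\mathbf L^u$ permutes $\Omega$. By the union bound there is $\mathbf L\in\Omega$ such that all $Q$ sequences $\mathbf L^u$ have popular profiles. Fix this $\mathbf L$, and let $F$ be the union of the images of its maps. For each $s\in S$, the $Q$ sets
$$\{L_1(s+u),\dots,L_k(s+u)\}\qquad(u\in U)$$
partition $F$.

Now choose, independently for each $u\in U$, any member of $\Omega$ with the same profile as $\mathbf L^u$. Concatenate the chosen sequences in a fixed order. At each $s\in S$, the resulting $kQ$ maps take every value in $F$ exactly once. Appending one constant map for each point of $G\setminus F$ therefore produces an exact sequence.

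Different choices give different sequences, so the number of exact sequences is at least
$$\Bigl(\frac{|\Omega|}{2QR}\Bigr)^Q\geq\frac{(\gamma M^d)^{kQ}}{(2QR)^Q}\geq M^{(1-\varepsilon)dM}\,2^{-O(M)}.$$
The implied constant does not depend on $r$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{theorem}\label{allp}
Fix a prime $p$ and $\delta\in\{0,1\}$, with $p$ odd if $\delta=1$. As $n\to\infty$ with $n\equiv\delta\pmod2$,
$$\log_pb_{n,p}\geq\Bigl(1+\delta+\frac1{p-1}-o(1)\Bigr)\frac n2\,p^{\lfloor n/2\rfloor}.$$
\end{theorem}

\begin{proof}
Fix $t\geq1$, take the pattern of Lemma~\ref{pattern}, and put $r=(n-h)/2$. The set $S$ lies in the hyperplane $H=\{\ell=1\}$. Every affine map $H\to G$ extends uniquely to a linear map $\F_p^d\to G$, which we denote by the same letter.

For an exact sequence $(L_y)$, indexed by $y\in\F_p^r$, define a function in $2r+h=n$ variables by
$$f(y,x_1,x_2)=g\bigl(L_y^{\top}x_1+\varphi^{\top}x_2\bigr),\qquad y,x_1\in\F_p^r,\quad x_2\in\F_p^h.$$
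Then
$$\zeta^{f(y,x_1,x_2)}=\sum_{s\in S}\widehat g(s)\,\zeta^{\langle L_ys,\,x_1\rangle+\langle\varphi(s),\,x_2\rangle}.$$
Thus row $y$ of the matrix $B$ of Section 3 has the entry $\widehat g(s)$ in column $(L_ys,\varphi(s))$ for each $s\in S$, and zeros elsewhere.

A column $(\xi_1,\xi_2)$ determines $s$ through $\varphi(s)=\xi_2$. By exactness it then determines $y$ through $L_ys=\xi_1$. So every column has exactly one nonzero entry, and its absolute value is $p^{-h/2}$. By \eqref{columns}, $|\widehat f|=p^{-r-h/2}=p^{-n/2}$ everywhere, and $f$ is bent.

The matrix $B$ reveals $L_ys$ for all $y$ and all $s\in S$. Since $S$ spans $\F_p^d$, different exact sequences give different functions. Now $r=\lfloor n/2\rfloor-t$, so Lemma~\ref{exact} gives
$$\log_pb_{n,p}\geq(d-o(1))\,r\,p^r=\bigl(dp^{-t}-o(1)\bigr)\frac n2\,p^{\lfloor n/2\rfloor}.$$
Finally, $dp^{-t}\to1+\delta+\frac1{p-1}$ as $t\to\infty$.
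\end{proof}

\begin{remark}
The proof applies to any pattern. In particular, a single binary $(d,2t)$-pattern with $d>2^{t+1}$ would give a leading constant $c>1$ for Boolean functions. Lemma~\ref{pattern} gives $d=2^{t+1}-1$, and we know of no pattern that does better.
\end{remark}

\begin{thebibliography}{99}

\bibitem{agievich} S. Agievich, On the representation of bent functions by bent rectangles, in: \emph{Probabilistic Methods in Discrete Mathematics} (Petrozavodsk,2000), VSP, 2002, 121--135.

\bibitem{agievich2} S. Agievich, Bent rectangles, arXiv:0804.0209.

\bibitem{cmm} A. \c{C}e\c{s}melio\u{g}lu, G. McGuire and W. Meidl, A construction of weakly and non-weakly regular bent functions, \emph{J. Combin. Theory Ser. A} 119 (2012), 420--429.

\bibitem{fk} H. Furstenberg and Y. Katznelson, An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory, \emph{J. Analyse Math.} 45 (1985), 117--168.

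\bibitem{haugland} J. K. Haugland, A lower bound on the number of bent squares, arXiv:2508.14605.

\bibitem{potapov} V. N. Potapov, Upper bounds on the numbers of binary plateaued and bent functions, arXiv:2303.16547.

\bibitem{ozbudak} V. N. Potapov and F. \"Ozbudak, Asymptotic bounds on the numbers of certain bent functions, \emph{Cryptogr. Commun.} 16 (2024).

\bibitem{ptt} V. N. Potapov, A. A. Taranenko and Yu. V. Tarannikov, An asymptotic lower bound on the number of bent functions, arXiv:2108.00232.

\bibitem{schrijver} A. Schrijver, Bounds on the number of Eulerian orientations, \emph{Combinatorica} 3 (1983), 375--380.

\bibitem{tarannikov} Yu. V. Tarannikov, On affine rank of spectrum support for plateaued function, \emph{Discrete Math. Appl.} 16 (2006), 401--421.

\bibitem{tarannikov2} Yu. V. Tarannikov, Extremal affine partitions of finite vector spaces: a sharp dimension bound, classification, and asymptotic enumeration, arXiv:2612.39061.

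\end{thebibliography}

\end{document}
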